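\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathrm{L}^2}
\newcommand{\stable}{\mathcal{F}_{\mathrm{stb}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[A short proof of the spectral independence criterion]{A short proof of the spectral independence criterion for classical and black noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

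\begin{abstract}
Vidmar showed that a noise Boolean algebra is classical iff it has a spectral independence probability equivalent to its spectral measure, and black iff it has only the trivial one. His proof goes through a symmetric Fock space form of the spectrum.

Here the theorem is proved directly from the definitions. The inequality $1-t\leq-\log t$ confines every spectral independence probability to the stable part of the spectrum. A limit of finite products yields one such probability, and a commutant argument shows that it charges the whole stable part.

The description of all spectral independence probabilities, and the Fock form of the spectrum, are then obtained as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noise Boolean algebra, in the sense of Tsirelson \cite{T14}, is a Boolean algebra $B$ of $\sigma$-fields in which complementary elements are independent. It is classical if its square-integrable additive integrals generate all the randomness, and black if they all vanish. The conditional expectations given the members of $B$ commute, so they can be diagonalized over a measure space $(S,\Sigma,\mu)$. One may picture a point of $S$ as a set that hits some members of $B$ and misses the others. A spectral independence probability is a law $\nu\ll\mu$ under which this set is empty with positive probability and behaves independently on disjoint members of $B$.

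Vidmar's paper \cite{V21} culminates in the following result \cite[Theorem~9.17]{V21}.
\begin{quote}
\emph{$B$ is classical iff some spectral independence probability is equivalent to $\mu$. A non-degenerate $B$ is black iff the only spectral independence probability is the unit mass at the empty set.}
\end{quote}
We prove it in full generality, together with its sharper form \cite[Corollary~9.16]{V21}, as Theorem~\ref{thm:main}.

In \cite{V21} the existence half rests on a structure theory. Noise projections are constructed on $S$ (Theorem~6.1 there), a classical $B$ is indexed by measurable sets (Proposition~8.1), and its spectrum is rebuilt as a space of finite sets (Theorem~8.11). A Poisson--Bernoulli random set is placed on that space (Proposition~9.5), and a general $B$ is reduced to its classical part (Subsection~7.2). The other half uses a stochastic domination obtained by iterated averaging (Lemma~9.8, Propositions~9.9 and~9.10). Both halves also call on Tsirelson's description of the chaos spaces \cite[Section~7]{T14}.

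None of these results is assumed below. The proof occupies Sections~\ref{sec:stable} and~\ref{sec:independence} and uses only textbook measure and Hilbert space theory. Its ingredients are of two kinds.

Those of the first kind are known, and are proved here in a few lines each. Lemma~\ref{lem:tensor} condenses Tsirelson's argument for \cite[Propositions~7.8 and~7.9]{T14}; see also \cite[Sections~3d--3f]{T11}. Proposition~\ref{prop:stable} is \cite[Proposition~7.1(i)]{V21}, and the use of contractions in its proof comes from \cite[Lemma~5.8]{T04a} and \cite[Subsection~6.2]{V21}. The exponential of Lemma~\ref{lem:exp}, which turns additive integrals into multiplicative ones, is a classical device; see \cite{AW,TV}, \cite[Section~6]{T04b} and \cite[Section~2.3]{VT}. Lemma~\ref{lem:mult} is \cite[Proposition~9.4]{V21}.

Those of the second kind account for the saving. A first moment bound (Proposition~\ref{prop:moment}) takes the place of the stochastic domination. A short argument with commutants (Proposition~\ref{prop:support}) takes the place of the structure theory. It adapts the familiar proof that a tensor product of separating vectors is separating.

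The closest later work known to us is \cite{V23}, which carries the spectral theory, with criteria for Fock type and blackness, over to Boolean algebras of type~I factors. Our step-by-step comparison is with \cite{V21} only. What we offer is the short route as a whole, and we claim no priority for any one of its elementary steps.

\section{Setting and notation}\label{sec:setting}

This section contains the definitions, which are those of \cite{T14,V21}, and their immediate consequences. Hilbert spaces are real, and $\nu[f]$ stands for $\int f\,\dd\nu$.

\subsection{The algebra and its integrals}
\begin{enumerate}[wide,labelindent=0pt,label=\textbf{(\alph*)}]
\item Let $(\Omega,\mathcal{F},\PP)$ be a probability space with $\LL(\PP)$ separable. Sub-$\sigma$-fields contain the null sets of $\mathcal{F}$. They form a lattice, with least element $0$ and greatest element $1=\mathcal{F}$. We fix a \emph{noise Boolean algebra} $B$: a non-empty distributive sublattice such that for each $x\in B$ there is an $x'\in B$, independent of $x$, with $x\lor x'=1$. If $0=1$, then $B$ is classical, its spectrum is a single point and there is nothing to prove. So we assume $0\neq1$.

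\item For $x\in B$ let $\PP_x$ be the conditional expectation given $x$, acting on $\LL(\PP)$. We write $\LL(x)$ for its range and $f_x:=\PP_xf$. A \emph{partition} is a finite set $P$ of non-zero, pairwise disjoint members of $B$ whose join is $1$. Partitions are directed by refinement, and $\lim_P$ refers to this order. We call $P$ \emph{adapted} to $x$ if each of its members lies under $x$ or under $x'$; all sufficiently fine partitions are.

The members of a partition are independent, so multiplication identifies $\bigotimes_{p\in P}\LL(p)$ with $\LL(\PP)$. For $f^p\in\LL(p)$ and $x\in B$,
\begin{equation}\label{eq:tensor}
\PP_x\prod_{p\in P}f^p=\prod_{p\in P}\PP_{x\land p}f^p=\prod_{p\in P}\PP_xf^p.
\end{equation}
The first equality holds by independence, since $x=\bigvee_p(x\land p)$. The second follows from the first on taking all factors but one equal to $1$. In particular $\PP_x\PP_y=\PP_{x\land y}$ for $x,y\in B$.

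\item\label{item:integrals} The \emph{first chaos} is $H^{(1)}:=\{h\in\LL(\PP):h=h_x+h_{x'}\text{ for all }x\in B\}$. Its elements have mean zero (take $x=0$). Put $\stable:=\sigma(H^{(1)})$. Then $B$ is \emph{classical} if $\stable=1$ and \emph{black} if $\stable=0$. A \emph{multiplicative integral} is an $f\in\LL(\PP)$ with $\PP[f]=1$ and $f=f_xf_{x'}$ for all $x\in B$.

For disjoint $u,v\in B$, apply $\PP_{u\lor v}$ to the defining identities with $x=u$. This gives $h_{u\lor v}=h_u+h_v$ and $f_{u\lor v}=f_uf_v$. Hence $h=\sum_{p\in P}h_p$, an orthogonal sum, and $f=\prod_{p\in P}f_p$.

Finally let $W:=\mathbb{R}\oplus H^{(1)}$. This is the common kernel of the operators
\[
R_x:=(I-\PP_x)(I-\PP_{x'})=I-\PP_x-\PP_{x'}+\PP_0,\qquad x\in B.
\]
They commute with each $\PP_y$, so $\PP_yW=W\cap\LL(y)$.
\end{enumerate}

\subsection{The spectrum and the counting map}
\begin{enumerate}[wide,labelindent=0pt,label=\textbf{(\alph*)},start=4]
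\item\label{item:spectrum} Let $\mathcal{A}$ be the strongly closed algebra generated by the $\PP_x$, $x\in B$. A \emph{spectral resolution} consists of a standard $\sigma$-finite measure space $(S,\Sigma,\mu)$ and a unitary map $\Psi:\LL(\PP)\to\int_S^\oplus H_s\,\mu(\dd s)$, the $H_s$ being non-zero and separable, which turns $\mathcal{A}$ into the algebra of all multiplications by elements of $\mathrm{L}^\infty(\mu)$. One exists by von Neumann's diagonalization theorem \cite[Part~II]{D}, and we fix an arbitrary one. Relations between sets and functions on $S$ are understood modulo $\mu$.

For $E\in\Sigma$ let $\Pi_E\in\mathcal{A}$ be the projection corresponding to $\one_E$, and $H(E)$ its range. Thus $\Pi_E=0$ iff $\mu(E)=0$. The \emph{spectral sets} $S_x$ are defined by $\Pi_{S_x}=\PP_x$. They generate $\Sigma$ and satisfy $S_{x\land y}=S_x\cap S_y$. The space $H(S_0)$ consists of the constants, so $S_0$ is an atom; it is the ``empty set'' of the Introduction.

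For $f\in\LL(\PP)$ put $\mu_f(E):=\Vert\Pi_Ef\Vert^2=\int_E\Vert\Psi f(s)\Vert^2\mu(\dd s)$. Then $f\in H(E)$ iff $\mu_f$ is carried by $E$. Every finite measure $\nu\ll\mu$ is some $\mu_f$: multiply a measurable field of unit vectors by $\sqrt{\dd\nu/\dd\mu}$.

\item Put $A_x:=S\setminus S_{x'}$, and read this event as ``$x$ is hit''. Then $A_0=\emptyset$ and $A_{x\lor y}=A_x\cup A_y$. The \emph{counting map} is
\[
K:=\esssup_PK_P,\qquad\text{where }K_P:=\sum_{p\in P}\one_{A_p}.
\]
Note that $\{K=0\}=S_0$. The $K_P$ are integer-valued and increase under refinement, so $K_{P_n}\uparrow K$ for some refining sequence $(P_n)$. Consequently
\begin{equation}\label{eq:K}
\{K<\infty\}=\bigcup_n\{K=K_{P_n}\}\qquad\text{and}\qquad\nu[K]=\sup_P\sum_{p\in P}\nu(A_p)\quad\text{for }\nu\ll\mu.
\end{equation}
\end{enumerate}

\section{The stable part of the spectrum}\label{sec:stable}

The set $\{K<\infty\}$ is matched with $\stable$ (Proposition~\ref{prop:stable}). We cut it into the pieces $\{K=K_P\}$, on which a given partition already sees the whole count, because each of these corresponds to a finite tensor product.

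\begin{lemma}\label{lem:tensor}
For every partition $P$,
\[
H(\{K=K_P\})=\bigotimes_{p\in P}\PP_pW.
\]
In particular, taking $P=\{1\}$, we have $H(\{K\leq1\})=W$ and so $H(\{K=1\})=H^{(1)}$.
\end{lemma}

\begin{proof}
Refining $P$ raises the count exactly when two of the new members under the same $p\in P$ are hit. Thus $\{K>K_P\}$ is the essential union of the sets
\[
D_{p,x}:=A_{p\land x}\cap A_{p\land x'},\qquad p\in P,\ x\in B,
\]
and $H(\{K=K_P\})$ is the common kernel of the projections $\Pi_{D_{p,x}}=(I-\PP_{p'\lor x'})(I-\PP_{p'\lor x})$. By \eqref{eq:tensor}, such a projection acts as $R_x\otimes I$ on $\LL(p)\otimes\LL(p')$. Expanding in an orthonormal basis of $\LL(p')$, we see that for fixed $p$ the common kernel is $\PP_pW\otimes\LL(p')$. The projections onto these kernels act on different tensor factors, so their product is the projection onto $\bigotimes_p\PP_pW$.
\end{proof}

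\begin{proposition}\label{prop:stable}
$H(\{K<\infty\})=\LL(\stable)$.
\end{proposition}

\begin{proof}
The inclusion $\subset$ follows from \eqref{eq:K} and Lemma~\ref{lem:tensor}, since products of elements of $W$ are $\stable$-measurable.

Conversely, let $h\in H^{(1)}$ and $f:=\eta(h)$, where $\eta$ is $\cos$ or $\sin$. As $f_{p'}$ is the best $p'$-measurable approximation to $f$,
\[
\mu_f(A_p)=\Vert f-f_{p'}\Vert^2\leq\Vert\eta(h)-\eta(h_{p'})\Vert^2\leq\Vert h-h_{p'}\Vert^2=\Vert h_p\Vert^2.
\]
By \eqref{eq:K}, $\mu_f[K]\leq\Vert h\Vert^2$, so $f\in H(\{K<\infty\})$. The linear span of all such $f$ is an algebra of bounded random variables that contains the constants and generates $\stable$. By the monotone class theorem it is dense in $\LL(\stable)$.
\end{proof}

\section{Spectral independence}\label{sec:independence}

Spectral independence probabilities are shown to live on $\{K<\infty\}$ (Proposition~\ref{prop:moment}), and one of them is shown to charge all of that set (Proposition~\ref{prop:support}). Theorem~\ref{thm:main} follows at once.

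\subsection{A first moment bound}

\begin{definition}[{\cite[Definition~9.1]{V21}}]
For $x\in B$ let $\Sigma_x$ be generated by the $\mu$-null sets and the sets $S_{u\lor x'}$, where $u\in B$ and $u\subset x$. A \emph{spectral independence probability} is a probability $\nu\ll\mu$ on $(S,\Sigma)$ with $\nu(S_0)>0$, under which $\Sigma_x$ and $\Sigma_{x'}$ are independent for every $x\in B$. It is \emph{equivalent} if $\nu\sim\mu$, and \emph{non-trivial} if $\nu(S_0)<1$.
\end{definition}

The generators of $\Sigma_x$ can also be listed as $S_{u'}$, $u\subset x$, and they form a $\pi$-system. The independence requirement is therefore equivalent to
\begin{equation}\label{eq:indep}
\nu(S_{(u\lor v)'})=\nu(S_{u'})\,\nu(S_{v'})\qquad\text{for all disjoint }u,v\in B.
\end{equation}

\begin{proposition}\label{prop:moment}
Every spectral independence probability $\nu$ satisfies $\nu[K]\leq-\log\nu(S_0)$. In particular it is carried by $\{K<\infty\}$.
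\end{proposition}

\begin{proof}
For a partition $P$, \eqref{eq:indep} gives $\prod_{p\in P}\nu(S_{p'})=\nu(S_0)>0$. Hence
\[
\sum_{p\in P}\nu(A_p)=\sum_{p\in P}\bigl(1-\nu(S_{p'})\bigr)\leq-\sum_{p\in P}\log\nu(S_{p'})=-\log\nu(S_0).
\]
Now use \eqref{eq:K}.
\end{proof}

\subsection{An exponential of full support}

\begin{lemma}\label{lem:exp}
For $h\in H^{(1)}$ the products $e_P(h):=\prod_{p\in P}(1+h_p)$ converge in $\LL(\PP)$. Their limit $\Exp h:=\lim_Pe_P(h)$ is a multiplicative integral, and its orthogonal projection onto $W$ is $1+h$.
\end{lemma}

\begin{proof}
Write $e_P=e_P(h)$ and let $Q$ refine $P$. Then $e_Q=\sum_{J\subset Q}\prod_{q\in J}h_q$, and the terms are orthogonal because the $h_q$ are independent and centred. Since $h_p=\sum_{q\subset p}h_q$, we get $e_P$ from this sum by keeping those $J$ that have at most one member under each $p$. Therefore
\[
\Vert e_Q-e_P\Vert^2=\Vert e_Q\Vert^2-\Vert e_P\Vert^2,\qquad\text{while}\qquad\Vert e_Q\Vert^2=\prod_{q\in Q}(1+\Vert h_q\Vert^2)\leq\exp\Vert h\Vert^2.
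\]
So the norms increase to a finite limit, and the net is Cauchy.

We have $\PP[e_P]=1$, and $e_P=(\PP_xe_P)(\PP_{x'}e_P)$ whenever $P$ is adapted to $x$. Both identities pass to the limit, the second in $\mathrm{L}^1(\PP)$. A term with $|J|\geq2$ is orthogonal to every $\LL(q)$, $q\in Q$, hence to $W\subset\sum_q\LL(q)$. The other terms add up to $1+h$. Thus every $e_Q$ projects to $1+h$, and so does the limit.
\end{proof}

\begin{lemma}\label{lem:mult}
If $f$ is a multiplicative integral, then $\nu_f:=\mu_f/\Vert f\Vert^2$ is a spectral independence probability.
\end{lemma}

\begin{proof}
For disjoint $u,v\in B$, independence gives $\Vert f_{u\lor v}\Vert=\Vert f_u\Vert\Vert f_v\Vert$. Hence $\nu_f(S_{u'})=\Vert f_{u'}\Vert^2/\Vert f\Vert^2=\Vert f_u\Vert^{-2}$. This satisfies \eqref{eq:indep}, and $\nu_f(S_0)=\Vert f\Vert^{-2}>0$.
\end{proof}

\begin{proposition}\label{prop:support}
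Let $h\in H^{(1)}$ satisfy $\mu_h\sim\mu$ on $\{K=1\}$, and put $f:=\Exp h$. Then $\mu_f\sim\mu$ on $\{K<\infty\}$.
\end{proposition}

\begin{remark}\label{rem:exists}
Such an $h$ exists, by Item~\ref{item:spectrum} and the last assertion of Lemma~\ref{lem:tensor}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Let $\mathcal{C}$ be the set of bounded operators on $\LL(\PP)$ that commute with every $\PP_x$, and hence with every $\Pi_E$.

First, each $w\in W$ is a limit of vectors $Cf$ with $C\in\mathcal{C}$. Indeed, by Lemmas~\ref{lem:tensor} and~\ref{lem:exp}, $\Psi f=\Psi(1+h)\neq0$ a.e.\ on $\{K\leq1\}$, while $\Psi w$ vanishes off this set. On $E_n:=\{s:\Vert\Psi w(s)\Vert<n\Vert\Psi f(s)\Vert\}$ let $C_n$ act in the fibre $H_s$ by
\[
\xi\mapsto\frac{\langle\xi,\Psi f(s)\rangle}{\Vert\Psi f(s)\Vert^2}\,\Psi w(s),
\]
and let it be zero in the other fibres. It has norm at most $n$ and acts fibrewise, so $C_n\in\mathcal{C}$. Moreover $C_nf=\Pi_{E_n}w\to w$.

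Now suppose $\mu_f(E)=0$, that is, $\Pi_Ef=0$. Take a partition $P$ and operators $C^p\in\mathcal{C}$, $p\in P$. Each $C^p$ commutes with $\PP_p$, so it preserves $\LL(p)$. By \eqref{eq:tensor} the operator $C:=\bigotimes_{p\in P}C^p\vert_{\LL(p)}$ again belongs to $\mathcal{C}$. Hence $\Pi_E$ annihilates
\[
Cf=\prod_{p\in P}C^pf_p=\prod_{p\in P}\PP_p(C^pf).
\]
By the first step and continuity of the tensor product, $\Pi_E$ annihilates $\prod_{p}\PP_pw^p$ for all choices of $w^p\in W$. By Lemma~\ref{lem:tensor} it vanishes on $H(\{K=K_P\})$, which means that $\mu(E\cap\{K=K_P\})=0$. Finally \eqref{eq:K} gives $\mu(E\cap\{K<\infty\})=0$.
\end{proof}

\subsection{Classicality and blackness}

\begin{theorem}[Vidmar]\label{thm:main}
All spectral independence probabilities vanish on $\{K=\infty\}$, and at least one of them is equivalent to $\mu$ on $\{K<\infty\}$. Consequently:
\begin{enumerate}[(i)]
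\item $B$ is classical if and only if it admits an equivalent spectral independence probability;
\item $B$ is black if and only if it admits no non-trivial spectral independence probability.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:moment}. For the second take $\nu_{\Exp h}$ with $h$ from Remark~\ref{rem:exists}, and apply Lemmas~\ref{lem:exp} and~\ref{lem:mult} and Proposition~\ref{prop:support}.

It follows that an equivalent spectral independence probability exists iff $\{K<\infty\}=S$, and that no non-trivial one exists iff $\{K<\infty\}=S_0$. By Proposition~\ref{prop:stable} these two conditions say that $\stable=1$ and that $\stable=0$, respectively.
\end{proof}

\section{Further consequences}

The proof of the theorem is complete. We add that the same lemmas give the other main structural conclusions of \cite[Sections~8 and~9]{V21}, so that the Fock form becomes an output of the argument. We use repeatedly that the sets $\{K=K_P\}$ increase with $P$ and exhaust $\{K<\infty\}$.

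\subsection{All multiplicative integrals and all spectral independence probabilities}

\begin{proposition}\label{prop:all}
(Cf.\ \cite[Theorem~8.11(v), Proposition~9.14, Corollary~9.20]{V21}.)
\begin{enumerate}[(i)]
\item $\Exp$ maps $H^{(1)}$ bijectively onto the multiplicative integrals. Their closed linear span is $\LL(\stable)$.
\item The spectral independence probabilities are exactly the $\nu_{\Exp h}$, $h\in H^{(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Let $f$ be a multiplicative integral and write $\Pi_{\{K\leq1\}}f=1+h$ with $h\in H^{(1)}$. The projection of $f_p$ onto $\PP_pW$ is then $1+h_p$, so Lemma~\ref{lem:tensor} gives
\begin{equation}\label{eq:martingale}
\Pi_{\{K=K_P\}}f=e_P(h).
\end{equation}
By Lemma~\ref{lem:mult} and Proposition~\ref{prop:moment}, $f\in H(\{K<\infty\})$. So the left-hand side tends to $f$, and $f=\Exp h$. Injectivity is contained in Lemma~\ref{lem:exp}.

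By \eqref{eq:tensor}, $\PP_x\Exp h=\Exp h_x$. The closed span of the exponentials is thus invariant under $\mathcal{A}$, and by \eqref{eq:martingale} it contains every $e_P(h)$. The components $h_p\in\PP_pH^{(1)}$ can be prescribed freely, so these products are total in $\bigotimes_p\PP_pW$. The span is therefore $H(\{K<\infty\})=\LL(\stable)$.

(ii). Given a spectral independence probability $\nu$, choose $h\in H^{(1)}$ with $\mu_h=\nu(\,\cdot\cap\{K=1\})/\nu(S_0)$. Let $P$ be adapted to $x\in B$. For $p\in P$ let $G_p$ be the complement of the essential union of the sets $D_{p,y}$, $y\in B$, from the proof of Lemma~\ref{lem:tensor}. Then $S_{p'}\subset G_p\in\Sigma_p$ and $\{K=K_P\}=\bigcap_pG_p$. The $\Sigma_p$, $p\in P$, are jointly independent, because $\Sigma_{p'}$ contains $\Sigma_q$ for all $q\neq p$. Since $S_x=\bigcap_{p\subset x'}S_{p'}$, we get
\[
\nu(S_x\cap\{K=K_P\})=\prod_{p\subset x}\nu(G_p)\prod_{p\subset x'}\nu(S_{p'})=\nu(S_0)\prod_{p\subset x}\frac{\nu(G_p)}{\nu(S_{p'})}.
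\]
For $x=p$ the left-hand side is $\nu(S_p\cap\{K\leq1\})=\nu(S_0)(1+\Vert h_p\Vert^2)$, which identifies each ratio. For general $x$ the right-hand side is therefore $\nu(S_0)\Vert\PP_xe_P(h)\Vert^2$. Passing to the limit, with Proposition~\ref{prop:moment}, gives $\nu(S_x)=\nu(S_0)\mu_{\Exp h}(S_x)$. The $S_x$ form a generating $\pi$-system that contains $S$, so $\nu=\nu_{\Exp h}$. The converse is Lemma~\ref{lem:mult}.
\end{proof}

\subsection{The Fock form of the spectrum}

Put $T:=\{K=1\}$, $\gamma:=\mu\vert_T$ and $T_x:=S_x\cap T$. After discarding a null set we may regard $T$ as a Borel subset of $\mathbb{R}$. Let $\tilde S$ be the standard Borel space of finite subsets of $T$, an $n$-element set being identified with an increasing $n$-tuple. Let $\tilde\mu$ be equal to $\gamma^n$ on these tuples and give mass $1$ to $\emptyset$. Define
\[
\mathfrak{F}:=\int_{\tilde S}^\oplus\bigotimes_{t\in L}H_t\ \tilde\mu(\dd L),\qquad\varepsilon(h)(L):=\bigotimes_{t\in L}\Psi h(t)\quad\text{for }h\in H^{(1)}.
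\]
Then $\Vert\varepsilon(h)\Vert^2\leq\exp\Vert h\Vert^2$, and the $\varepsilon(h)$ are total in $\mathfrak{F}$. To see the latter, let $\Psi h^1,\ldots,\Psi h^n$ be supported by rational intervals $I_1<\cdots<I_n$. The coefficient of $z_1\cdots z_n$ in the power series $\varepsilon(\sum_iz_ih^i)$ is $\Psi h^1\otimes\cdots\otimes\Psi h^n$ on $I_1\times\cdots\times I_n$ and zero elsewhere, and such boxes cover the increasing $n$-tuples.

\begin{proposition}\label{prop:fock}
(Cf.\ \cite[Theorem~8.11]{V21}.) There is a unique unitary map $\tilde\Psi:\LL(\stable)\to\mathfrak{F}$ that sends $\Exp h$ to $\varepsilon(h)$ for all $h\in H^{(1)}$. It turns $\PP_x$ into multiplication by the indicator of $\{L:L\subset T_x\}$. If $B$ is classical, then $\tilde\Psi$ is a spectral resolution of $B$, with counting map $L\mapsto|L|$.
\end{proposition}

\begin{remark}
The cited theorem has further details, among them an explicit point map $S\to\tilde S$ and a factorization over all measurable subsets of $T$. They play no part in Theorem~\ref{thm:main}, and we do not reprove them.
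\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:fock}]
On $H^{(1)}$ we have $\PP_x+\PP_{x'}=I$. So, modulo $\gamma$, the map $x\mapsto T_x$ is a Boolean homomorphism whose range generates the Borel sets of $T$. Countably many of the $T_x$ suffice for this. Hence, off a null set, there is a refining sequence $(Q_n)$ for which the families $(T_q)_{q\in Q_n}$ are nested partitions of $T$ that separate its points.

The sets $M_P:=\{L:|L\cap T_p|\leq1\text{ for all }p\in P\}$ increase with $P$, and $M_{Q_n}\uparrow\tilde S$. For $g,h\in H^{(1)}$, expanding the product gives
\[
\langle e_P(g),e_P(h)\rangle=\prod_{p\in P}\Bigl(1+\int_{T_p}\langle\Psi g,\Psi h\rangle\,\dd\gamma\Bigr)=\int_{M_P}\langle\varepsilon(g)(L),\varepsilon(h)(L)\rangle\,\tilde\mu(\dd L).
\]
In the limit, $\langle\Exp g,\Exp h\rangle=\langle\varepsilon(g),\varepsilon(h)\rangle$. Both families are total, by Proposition~\ref{prop:all}(i) and the paragraph above, so $\tilde\Psi$ exists and is unique.

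The claim about $\PP_x$ follows from $\PP_x\Exp h=\Exp h_x$ and $\varepsilon(h_x)(L)=\one_{\{L\subset T_x\}}\varepsilon(h)(L)$. As $x$ runs over the finite joins of members of the $Q_n$, the countably many sets $\{L:L\subset T_x\}$ separate the points of $\tilde S$, so they generate its Borel $\sigma$-field. For classical $B$ it follows that $\mathcal{A}$ is carried onto the algebra of all multiplications. In this resolution $K_P(L)$ is the number of $p\in P$ for which $T_p$ meets $L$. It is at most $|L|$, with equality on $M_P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H.~Araki and E.~J. Woods, \emph{Complete Boolean algebras of type I factors}, Publ. Res. Inst. Math. Sci. Ser. A \textbf{2} (1966), 157--242.

\bibitem{D} J.~Dixmier, \emph{Von Neumann Algebras}, North-Holland, 1981.

\bibitem{T04a} B.~Tsirelson, \emph{Scaling limit, noise, stability}, in: Lectures on Probability Theory and Statistics, Lecture Notes in Math. \textbf{1840}, Springer, 2004, 1--106.

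\bibitem{T04b} B.~Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv. \textbf{1} (2004), 173--298.

\bibitem{T11} B.~Tsirelson, \emph{Noise as a Boolean algebra of $\sigma$-fields. III. An old question of Jacob Feldman}, arXiv:1110.3464 (2011).

\bibitem{T14} B.~Tsirelson, \emph{Noise as a Boolean algebra of $\sigma$-fields}, Ann. Probab. \textbf{42} (2014), 311--353.

\bibitem{TV} B.~Tsirelson and A.~Vershik, \emph{Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations}, Rev. Math. Phys. \textbf{10} (1998), 81--145.

\bibitem{VT} A.~Vershik and N.~Tsilevich, \emph{Fock factorizations, and decompositions of the $L^2$ spaces over general L\'evy processes}, Russian Math. Surveys \textbf{58} (2003), 427--472.

\bibitem{V21} M.~Vidmar, \emph{A potpourri of results in the general theory of stochastic noises}, arXiv:2105.05606 (2021).

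\bibitem{V23} M.~Vidmar, \emph{Fock structure of complete Boolean algebras of type I factors and of unital factorizations}, arXiv:2302.11804 (2023).

\end{thebibliography}
\end{document}
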